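\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the first-order behavior of the time constant\\ in continuous first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Put a ball of diameter $\eps^{1/d}$ for the $p$-norm at each point of a unit Poisson process on $\R^d$, and let the travel time of a path be its $p$-length outside the balls. Basdevant, Gou\'er\'e and Th\'eret proved that the time constant in a unit direction $u$ falls short of $1$ by an amount of order $\eps^{\kappa_p(u)}$, with an explicit exponent. We give a short proof of this theorem for all $d\ge 2$, all $p\in[1,\infty]$ and all $u$. The lower bound comes from a detour through a single ball, and the upper bound from the summation of one geometric series. The same two arguments also give the exact order for an arbitrary norm.
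\end{abstract}

\section{Introduction}

\subsection{Main results}

\paragraph{The model.} Let $d\ge2$, let $N$ be a norm on $\R^d$, and let $\Xi$ be a Poisson point process on $\R^d$ of intensity $1$. For $\eps>0$, the Boolean model $\Sigma$ is the union of the closed $N$-balls of diameter $\eps^{1/d}$ with centers in $\Xi$. The travel time $\tilde T(\gamma)$ of a polygonal path $\gamma$ is the sum over its segments of their $N$-length outside $\Sigma$, and $\tilde T(x,y)$ is the infimum of $\tilde T(\gamma)$ over the polygonal paths from $x$ to $y$. Kingman's subadditive theorem defines the \emph{time constant}
\[
\tilde\mu_{N,\eps}(z)=\lim_{s\to\infty}\frac{\tilde T(0,sz)}{s}\qquad\text{a.s. and in }L^1 .
\]
We write $\tilde\mu_{p,\eps}$ when $N=\|\cdot\|_p$.

\paragraph{The $p$-norms.} Let $\|u\|_p=1$. Following \cite{BGT}, call $d_1$ the number of indices $i$ with $u_i\neq0$ and $d_3$ the number of indices with $|u_i|=\|u\|_\infty$. Put $d_2=d-d_1$ and $d_4=d-d_3$, and define $\kappa_p(u)$ by
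\[
\frac1{\kappa_p(u)}=
\begin{cases}
d_1 & \text{if } p=1,\\
d-\frac{d_1-1}{2}-\frac{d_2}{p} & \text{if } 1<p<\infty,\\
d_4+1 & \text{if } p=\infty .
\end{cases}
\]
Our purpose is to give a simple proof of the main theorem of Basdevant, Gou\'er\'e and Th\'eret.

\begin{theorem}[{\cite[Theorem 1]{BGT}}]\label{t:main}
Let $p\in[1,\infty]$ and $\|u\|_p=1$. There are $C_1,C_2>0$, depending only on $p$, $d$ and $u$, such that every sufficiently small $\eps>0$ satisfies
\[
C_1\,\eps^{\kappa_p(u)}\le 1-\tilde\mu_{p,\eps}(u)\le C_2\,\eps^{\kappa_p(u)} .
\]
\end{theorem}

We also recover their bound on the length of a geodesic (Corollary~\ref{c:geo}). We do not address their second theorem, on the convergence of $\eps^{-\kappa_p(u)}(1-\tilde\mu_{p,\eps}(u))$ for certain $p$ and $u$.

\paragraph{Other norms.} For a general norm, the upper and lower bounds of \cite{BGT} involve two different convex sets and are not shown to match. With one more step, our argument shows that the order is always determined by the volume $|E(z)|$ of the ``ellipse''
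\begin{equation}\label{e:E}
E(z)=\Big\{x\in\R^d:\ N(x)+N(z-x)\le N(z)+\tfrac14\Big\}.
\end{equation}

\begin{theorem}\label{t:general}
Put $A=3\,d!\,(4d+4)^d$. Let $N$ be any norm and let $N(u)=1$. If $A\eps|E(u)|\le1$, there is $s\ge1$ with $A\eps|E(su)|=1$, and for any such $s$,
\[
\frac1{8As}\le 1-\tilde\mu_{N,\eps}(u)\le\frac1{2s}.
\]
\end{theorem}

Theorem~\ref{t:general} is not used in the proof of Theorem~\ref{t:main}.

\subsection{Background and motivation}

\paragraph{Earlier work on the model.} For the Euclidean norm, the model goes back to Gou\'er\'e and Marchand \cite{GM}. Positivity and continuity of its time constant were studied by Gou\'er\'e and Th\'eret \cite{GT17,GT22}. Theorem~\ref{t:main} has a lattice predecessor \cite{BGT1}, for Bernoulli passage times on $\Z^d$, where the exponent is the one found here for $p=1$.

\paragraph{The original proof.} The only earlier proof of Theorem~\ref{t:main} that we know is that of \cite{BGT}. It first constructs the time constant and the geodesics of an auxiliary model, in which balls are replaced by rewards. The lower bound on $1-\tilde\mu$ uses a greedy path, the renewal theorem and a law of large numbers. The upper bound starts from a greedy animal estimate and improves it by iteration, bounding in turn the length of a geodesic and its number of points. An integral arising there is estimated through John's ellipsoid. The results are then carried over to the Boolean model. The proof below needs no second time constant, no geodesics, no greedy paths or animals, no iteration and no theorem of convex geometry.

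\paragraph{What we borrow.} Several ingredients come from \cite{BGT}: the comparison of a ball with a reward (Section~5 there), the integral $I$ below and its use with the Mecke formula (Section~4.2), a geometric series with rewards but no linear tilt (Appendix~A), and the supporting hyperplanes and anisotropic scales of the $p$-ball (Section~6). The main saving comes from putting the reward and the tilt in the same series.

Both of our probabilistic devices are of a classical kind. First moments over paths and subadditivity are used in this way by Hammersley \cite{Ham} for Ulam's problem, and on the lattice, see \cite{Kes}. The closest instance that we know is the recent work of Baslingker, Spivak and Vir\'ag \cite[Section~3]{BSV} on directed Poisson last-passage percolation with a quadratic penalty. They obtain one bound by concatenating blocks in which one point is collected, and the other from the mean of an exponential sum over paths, computed by shear invariance and Gaussian integration. Our paths are not directed and our cost has no shear invariance; the linear tilt replaces both.

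\subsection{Framework and notation}

A dilation of ratio $\eps^{-1/d}$ multiplies distances and travel times by the same factor, so it does not affect the time constant. \emph{From now on, $\Xi$ has intensity $\eps$ and the balls have diameter $1$.} We abbreviate $\tilde\mu_{N,\eps}$ to $\tilde\mu$, and $N(\gamma)$ denotes the $N$-length of a path $\gamma$.

Clearly $\tilde\mu(sz)=s\tilde\mu(z)$ for $s>0$. The triangle inequality and stationarity give $\E\tilde T(0,nz)\le n\,\E\tilde T(0,z)$ for integers $n\ge1$, whence
\begin{equation}\label{e:sub}
\tilde\mu(z)\le \E\,\tilde T(0,z).
\end{equation}
The only other outside fact needed for Theorem~\ref{t:main} is the Mecke formula \cite[Theorem~4.4]{LP}: for measurable $f\ge0$,
\begin{equation}\label{e:mecke}
\E\sum_{x_1,\dots,x_q\in\Xi\text{ distinct}}f(x_1,\dots,x_q)=\eps^q\int_{(\R^d)^q}f(x_1,\dots,x_q)\,dx_1\cdots dx_q .
\end{equation}

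\subsection{Ideas of the proofs}

\paragraph{Lower bound on $1-\tilde\mu(u)$.} A detour through a point of $\Xi\cap E(su)$ saves a fixed amount of time between $0$ and $su$. Such a point exists with probability bounded below once $\eps|E(su)|$ is of order $1$. By \eqref{e:sub}, $1-\tilde\mu(u)$ is then at least of order $1/s$.

\paragraph{Upper bound on $1-\tilde\mu(u)$.} Each ball saves at most one unit of time. Fix a vector $\xi$, give to a step $x$ between two points of $\Xi$ the weight $e^{1+\xi\cdot x-N(x)}$, and sum the product of the weights over all paths from $0$. The mean of this sum is a geometric series. If it converges, the term of each path is bounded by one finite random variable, and taking logarithms gives $\tilde\mu(u)\ge\xi\cdot u$.

\subsection{Organization of the paper}

Section~\ref{s:chains} reduces paths to sequences of centers, and Section~\ref{s:bounds} proves the two bounds for any norm. Section~\ref{s:p} evaluates them for the $p$-norms, which completes the proof of Theorem~\ref{t:main}. Section~\ref{s:more} contains the two complements.

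\section{A basic property of the travel time}\label{s:chains}

A \emph{chain} from $0$ to $y$ is a polygonal path $\pi=(x_0,\dots,x_{q+1})$ with $q\ge0$, $x_0=0$ and $x_{q+1}=y$, in which $x_1,\dots,x_q$ are distinct points of $\Xi$. Put $r_0=r_{q+1}=0$ and $r_1=\dots=r_q=1/2$, and define
\[
D(\pi)=\sum_{i=1}^{q+1}\big(N(x_i-x_{i-1})-r_{i-1}-r_i\big)_+ .
\]
Dropping the positive parts gives
\begin{equation}\label{e:D}
D(\pi)\ge N(\pi)-q .
\end{equation}

\begin{lemma}\label{l:chain}
Every chain satisfies $\tilde T(\pi)\le D(\pi)$, and $\tilde T(0,y)$ is the infimum of $D$ over the chains from $0$ to $y$.
\end{lemma}

\begin{proof}
The ball of center $x_i$ and radius $r_i$ can be crossed at no cost, which gives the first claim.

Now let $\gamma$ be any polygonal path from $0$ to $y$. It meets finitely many balls, and they are convex. We may thus cut $\gamma$ into finitely many segments, each of which either lies in one ball or avoids $\Sigma$ except possibly at its endpoints. For each segment of the first kind, in order, record the center of a ball containing it. This yields $x_1,\dots,x_q$, possibly with repetitions. The $q+1$ remaining stretches of $\gamma$, some of which may be single points, are traveled at unit speed. The $i$-th one starts within distance $r_{i-1}$ of $x_{i-1}$ and ends within distance $r_i$ of $x_i$. Hence $\tilde T(\gamma)\ge D(0,x_1,\dots,x_q,y)$.

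If $x_i=x_j$ with $1\le i<j\le q$, erase $x_{i+1},\dots,x_j$. This only removes nonnegative terms from $D$. After finitely many erasures we have a chain $\pi$ with $D(\pi)\le\tilde T(\gamma)$.
\end{proof}

In particular, $\tilde T(0,y)$ does not change if one requires the inner vertices of paths to be distinct, or to lie in $\Xi$, as is done in \cite{BGT}.

\section{Study of $\tilde\mu$ for a general norm}\label{s:bounds}

\subsection{The lower bound on $1-\tilde\mu(u)$}

\begin{prop}\label{p:low}
If $N(u)=1$ and $s\ge1$, then
\[
1-\tilde\mu(u)\ge\frac{1-e^{-\eps|E(su)|}}{4s}.
\]
\end{prop}

\begin{proof}
We always have $\tilde T(0,su)\le s$. With probability $1-e^{-\eps|E(su)|}$, there is a point $x\in\Xi\cap E(su)$. The path $(0,x,su)$ then has length at most $s+1/4$. One of its two segments has length at least $1/2$, and therefore runs for a length $1/2$ in the ball centered at $x$. So $\tilde T(0,su)\le s-1/4$ on this event. By \eqref{e:sub}, $s\tilde\mu(u)\le s-\frac14(1-e^{-\eps|E(su)|})$.
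\end{proof}

\subsection{The upper bound on $1-\tilde\mu(u)$}

For $\xi\in\R^d$, put
\[
I(\xi)=\int_{\R^d}e^{\xi\cdot x-N(x)}\,dx .
\]

\begin{prop}\label{p:up}
Suppose that $\xi\cdot x\le N(x)$ for all $x$, and that $e\,\eps\,I(\xi)<1$. Then $\tilde\mu(u)\ge\xi\cdot u$ for all $u$.
\end{prop}

\begin{proof}
With $x_0=0$, let
\[
Z=\sum_{q\ge0}\ \sum_{x_1,\dots,x_q\in\Xi\text{ distinct}}\ \prod_{i=1}^q\exp\big(1+\xi\cdot(x_i-x_{i-1})-N(x_i-x_{i-1})\big).
\]
Apply \eqref{e:mecke} and take the increments as variables of integration. This gives $\E Z=\sum_{q\ge0}(e\,\eps\,I(\xi))^q<\infty$, so $Z$ is a.s. finite.

Let $\pi=(0,x_1,\dots,x_q,y)$ be a chain. The term of $Z$ indexed by $x_1,\dots,x_q$ is at most $Z$, that is,
\[
\sum_{i=1}^qN(x_i-x_{i-1})-q\ge\xi\cdot x_q-\log Z .
\]
Adding the inequality $N(y-x_q)\ge\xi\cdot(y-x_q)$, we obtain
\begin{equation}\label{e:all}
N(\pi)-q\ge\xi\cdot y-\log Z .
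\end{equation}
By Lemma~\ref{l:chain} and \eqref{e:D}, $\tilde T(0,y)\ge\xi\cdot y-\log Z$ for all $y$. Take $y=su$, divide by $s$ and let $s\to\infty$.
\end{proof}

\section{The $p$-norm}\label{s:p}

In this section $N=\|\cdot\|_p$, $N(u)=1$ and $\kappa=\kappa_p(u)$. Constants depend only on $p$, $d$ and $u$.

\subsection{The supporting hyperplane and the shape of the ball near $u$}

Permutations and sign changes of the coordinates preserve the model, so we assume $u_1\ge\dots\ge u_d\ge0$. Define a vector $u^\star$ and exponents $a_1,\dots,a_d\in[0,1]$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & u^\star & (a_1,\dots,a_d)\\ \hline
1<p<\infty & (u_1^{p-1},\dots,u_d^{p-1}) & a_i=\frac12\text{ for }i\le d_1,\quad a_i=\frac1p\text{ for }i>d_1\\
p=1 & e_1+\dots+e_{d_1} & a_i=0\text{ for }i\le d_1,\quad a_i=1\text{ for }i>d_1\\
p=\infty & (e_1+\dots+e_{d_3})/d_3 & a_i=1\text{ for }i\le d_3,\quad a_i=0\text{ for }i>d_3
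\end{array}
\]
Here $(e_i)$ is the canonical basis. In all three cases $u_1>0$, $u_1^\star>0$, $u^\star\cdot u=1$, and $|u^\star\cdot x|\le N(x)$ by H\"older's inequality. The sum $a_2+\dots+a_d$ equals $\frac{d_1-1}2+\frac{d_2}p$, $d_2$ and $d_3-1$ respectively, so that
\begin{equation}\label{e:kappa}
\frac1\kappa=1+\sum_{i=2}^d(1-a_i).
\end{equation}
The function
\[
g(x)=N(x)-u^\star\cdot x
\]
is nonnegative and positively homogeneous. The next lemma says that, on the unit sphere, $g$ stays below $\eta$ up to a distance of order $\eta^{a_i}$ from $u$ in the $i$-th coordinate. We use the convention $0^0=1$.

\begin{lemma}\label{l:shape}
There are $c,C>0$ with the following properties.
\begin{itemize}
\item[(i)] If $0<\eta\le1$ and $|v_i|\le c\,\eta^{a_i}$ for all $i$, then $g(u+v)\le\eta/4$.
\item[(ii)] For all $x\neq0$ and all $i$, $\ |x_i-u_iN(x)|\le C\,g(x)^{a_i}N(x)^{1-a_i}$.
\end{itemize}
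\end{lemma}

\begin{proof}
For (i), it suffices to show that $g(u+v)\le bc\eta$ for all small $c$, with a constant $b$ independent of $c$. For (ii), we may assume $N(x)=1$ by homogeneity. Then $|x_i-u_i|\le2$, which settles the indices with $a_i=0$.

\smallskip
\emph{Case $p=1$.} Here $g(x)=\sum_{i\le d_1}(|x_i|-x_i)+\sum_{i>d_1}|x_i|$. If $c\le u_{d_1}$, the first sum vanishes at $x=u+v$, so $g(u+v)\le dc\eta$. For (ii), note that $|x_i|\le g(x)$ when $i>d_1$.

\smallskip
\emph{Case $p=\infty$.} If $c\le1-u_i$ for all $i>d_3$, then $N(u+v)\le1+c\eta$ and $u^\star\cdot(u+v)\ge1-c\eta$, so $g(u+v)\le2c\eta$. If $N(x)=1$, then $d_3\,g(x)=\sum_{i\le d_3}|x_i-1|$, which gives (ii).

\smallskip
\emph{Case $1<p<\infty$.} Let $\varphi_i(t)=(|t|^p-u_i^p)/p-u_i^{p-1}(t-u_i)$. If $u_i=0$, then $\varphi_i(t)=|t|^p/p$. If $u_i>0$, then $\varphi_i$ is positive away from $u_i$ by strict convexity, and $\varphi_i(t)\sim\frac{p-1}2u_i^{p-2}(t-u_i)^2$ as $t\to u_i$. So there is $B\ge1$ such that, for all $i$,
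\[
B^{-1}|t-u_i|^{1/a_i}\le\varphi_i(t)\le B\,|t-u_i|^{1/a_i}\qquad\text{whenever }|t-u_i|\le2 .
\]
Moreover,
\[
\sum_{i=1}^d\varphi_i(x_i)=1+\frac{N(x)^p-1}{p}-u^\star\cdot x\ \ge\ g(x),
\]
with equality when $N(x)=1$. For $c\le1$, the inequality gives $g(u+v)\le Bdc\eta$. The equality gives $|x_i-u_i|^{1/a_i}\le Bg(x)$ when $N(x)=1$, which is (ii).
\end{proof}

\subsection{Evaluation of $|E(su)|$ and $I((1-\eta)u^\star)$}

\begin{lemma}\label{l:eval}
There are $c_1,c_2>0$ such that, for all $s\ge1$ and $0<\eta\le1/2$,
\[
|E(su)|\ge c_1\,s^{1/\kappa}\qquad\text{and}\qquad I\big((1-\eta)u^\star\big)\le c_2\,\eta^{-1/\kappa}.
\]
\end{lemma}

\begin{proof}
Consider the points $x=tu+v$ with $s/3\le t\le2s/3$, $v_1=0$ and $|v_i|\le\frac c3s^{1-a_i}$ for $i\ge2$. By Lemma~\ref{l:shape}(i) with $\eta=1/s$,
\[
N(x)+N(su-x)-s=g(x)+g(su-x)=t\,g\Big(u+\frac vt\Big)+(s-t)\,g\Big(u-\frac v{s-t}\Big)\le\frac14 .
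\]
These points therefore lie in $E(su)$. They form a parallelepiped of volume $u_1\frac s3\prod_{i\ge2}\frac{2c}3s^{1-a_i}$, which equals $c_1s^{1/\kappa}$ by \eqref{e:kappa}.

For the second bound, the integrand is $e^{-w}$, where $w=(1-\eta)g+\eta N$. Thus $g\le2w$ and $N\le w/\eta$. Use the coordinates $y_1=u^\star\cdot x$ and $y_i=x_i-u_iy_1$ for $i\ge2$. The linear map $x\mapsto y$ has determinant $u_1^\star$. We have $|y_1|\le N(x)\le w(x)/\eta$, and for $i\ge2$ Lemma~\ref{l:shape}(ii) gives
\[
|y_i|\le|x_i-u_iN(x)|+g(x)\le(2C+2)\,\eta^{a_i-1}w(x).
\]
With $C'=d(2C+2)$, it follows that $\eta|y_1|+\sum_{i\ge2}\eta^{1-a_i}|y_i|\le C'w(x)$. Integrating one coordinate at a time and using \eqref{e:kappa},
\[
\int_{\R^d}e^{-w(x)}dx\le\frac1{u_1^\star}\cdot\frac{2C'}{\eta}\prod_{i=2}^d\frac{2C'}{\eta^{1-a_i}}=c_2\,\eta^{-1/\kappa}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

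Let $\eps\le1$ be so small that $\eta=(3c_2\eps)^\kappa$ is at most $1/2$, and put $s=\eps^{-\kappa}\ge1$. By Lemma~\ref{l:eval},
\[
\eps\,|E(su)|\ge c_1\qquad\text{and}\qquad e\,\eps\,I\big((1-\eta)u^\star\big)\le e/3<1 .
\]
Proposition~\ref{p:low}, and Proposition~\ref{p:up} with $\xi=(1-\eta)u^\star$, now give
\[
\frac{1-e^{-c_1}}4\,\eps^\kappa\le1-\tilde\mu_{p,\eps}(u)\le(3c_2)^\kappa\,\eps^\kappa .
\]
This proves Theorem~\ref{t:main}.\qed

\section{Complements}\label{s:more}

\subsection{Length of a geodesic}

A geodesic from $0$ to $y$ is a polygonal path whose travel time is $\tilde T(0,y)$. The following bound is stated in \cite{BGT} just after their Theorem~1.

\begin{corollary}\label{c:geo}
In the setting of Theorem~\ref{t:main}, there is $C_3=C_3(p,d,u)$ such that, for small $\eps$, a.s. for all large $s$, some geodesic from $0$ to $su$ has $p$-length at most $(1+C_3\eps^{\kappa_p(u)})s$.
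\end{corollary}

\begin{proof}
Take $\eta=(8c_2\eps)^\kappa\le1/2$ and $\xi=(1-\eta)u^\star$, so that $e^2\eps I(\xi)<1$. In the definition of $Z$, replace the reward $1$ by $2$. The new sum $Z'$ is a.s. finite, and \eqref{e:all} becomes $N(\pi)-2q\ge(1-\eta)s-\log Z'$ for every chain $\pi$ from $0$ to $su$. If also $D(\pi)\le s$, then by \eqref{e:D}
\[
N(\pi)=2\big(N(\pi)-q\big)-\big(N(\pi)-2q\big)\le(1+\eta)s+\log Z' .
\]
Only finitely many chains are this short, and the chain $(0,su)$ has $D=s$. So $D$ attains its minimum at one of them, which is a geodesic by Lemma~\ref{l:chain}. For large $s$, its length is at most $(1+2\eta)s$.
\end{proof}

\subsection{Proof of Theorem \ref{t:general}}

For a general norm, the tilt $\xi$ has to be chosen with more care. We take it to be a centroid, much as in the comparison of caps with Macbeath regions \cite{ELR,BL}. We use the following inequality of Minkowski \cite[\S34]{BF}: if $P\subset\R^d$ is a convex body with support function $h$ and centroid $\xi$, then
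\begin{equation}\label{e:mink}
h(x)-\xi\cdot x\ge\frac{h(x)+h(-x)}{d+1}\qquad\text{for all }x\in\R^d .
\end{equation}

\paragraph{Existence of $s$ and lower bound.} For $\lambda\ge1$, the triangle inequality and homogeneity give $E(su)\subset E(\lambda su)\subset\lambda E(su)$. So $s\mapsto|E(su)|$ is continuous. It tends to infinity, since $E(su)$ contains the $\frac18$-neighborhood of the segment $[0,su]$. Hence there is $s\ge1$ with $\eps|E(su)|=1/A$. For such an $s$, the lower bound follows from Proposition~\ref{p:low} and $1-e^{-1/A}\ge1/(2A)$.

\paragraph{Upper bound.} Put $\eta=1/(2s)$ and
\[
h(x)=\inf_{t\ge0}\big[N(x+tu)-(1-\eta)t\big],\qquad W(x)=h(x)+h(-x).
\]
The function $h$ is positively homogeneous and subadditive, and $|h|\le N$. It is therefore the support function of a nonempty compact convex set $P$.

Suppose that $W(x)<1/4$. Then there are $t,t'\ge0$ with
\[
N(tu+x)+N(t'u-x)<(1-\eta)(t+t')+\tfrac14 .
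\]
The left side is at least $t+t'$, so $t+t'<s/2$. By the triangle inequality,
\[
N\big(\tfrac s2u+x\big)+N\big(\tfrac s2u-x\big)\le(s-t-t')+N(tu+x)+N(t'u-x)\le s+\tfrac14 .
\]
Thus $\{W<1/4\}$ is contained in a translate of $E(su)$. In particular this set is bounded, so $W$ is a norm and $P$ has nonempty interior.

Let $\xi$ be the centroid of $P$. Since $\xi\in P$, we have $\xi\cdot x\le h(x)\le N(x)$ for all $x$. Taking $t=1$ in the definition of $h(-u)$ gives $\xi\cdot u\ge-h(-u)\ge1-\eta$. Finally, by $N\ge h$ and \eqref{e:mink},
\[
I(\xi)\le\int_{\R^d}e^{-W(x)/(d+1)}dx=d!\,(4d+4)^d\,\big|\{W<\tfrac14\}\big|\le\frac A3\,|E(su)|=\frac1{3\eps}.
\]
Proposition~\ref{p:up} yields $\tilde\mu(u)\ge1-\eta$, as required.\qed

\end{document}
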